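# Five tori in the 4-sphere from a single equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof that the standard smooth 4-sphere contains five disjoint tori whose complement is a complete hyperbolic manifold of finite volume. The tori are given by a formula. The proof uses one equation with a parameter $t$. At $t=1/5$ it describes the link complement, and at $t=1$ it describes a hyperbolic manifold.

## 1. Introduction

Index the coordinates of $\mathbb R^5$ by $\mathbb Z/5=\{0,\dots,4\}$, and let $S^4\subset\mathbb R^5$ be the unit sphere. For angles $\theta,\varphi$, put $\alpha=\cos2\theta$, $\beta=\cos2\varphi$ and

$$
\tau(\theta,\varphi)=\Big(0,\ \sqrt{3+\alpha-\beta}\,\cos\theta,\ \sqrt{3+\alpha+\beta}\,\cos\varphi,\ \sqrt{3-\alpha-\beta}\,\sin\varphi,\ \sqrt{3-\alpha+\beta}\,\sin\theta\Big).
$$

Let $L_0\subset S^4$ be the image of $\tau/|\tau|$. Let $L_1,\dots,L_4$ be its images under the cyclic shifts of the coordinates, and let $L=L_0\cup\dots\cup L_4$.

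**Theorem.** *The sets $L_0,\dots,L_4$ are pairwise disjoint smoothly embedded tori. The smooth manifold $S^4\setminus L$ admits a complete hyperbolic metric of finite volume.*

This contains the main theorem of Saratchandran [S], which asserts that such a link of five tori exists in the standard $S^4$.

### Previous results

Ivanšić [I1] found a hyperbolic complement of five tori in a manifold homeomorphic to $S^4$. He used the Ratcliffe–Tschantz census [RT] and Freedman's theorem. Ivanšić [I2], and later Saratchandran [S], showed by long sequences of handle moves that this sphere is standard.

The simplest earlier proof we know is Martelli's [M]. He builds the hyperbolic manifold from 32 copies of a right-angled polytope $P^4$ and Dehn fills the polytope in the sense of [MR]. He then recognises the filled manifold combinatorially and describes the link by pictures. Erokhovets [E, Example 4.76] places this example in a general theory, in terms of five quadrangles in the product of two pentagons.

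### What is new

The hyperbolic manifold is the known one. The proof is new, and so, to our knowledge, is the formula for the tori.

Each earlier proof constructs a closed manifold by Dehn filling and must then recognise it as a sphere. Here there is no filling and no recognition problem. We write down manifolds $M_t\subset\mathbb R^5\times\mathbb R^5$, for $1/5\le t\le1$, and prove three statements.

1. All the $M_t$ are diffeomorphic (Section 3).
2. The map $(y,v)\mapsto v/|v|$ is a diffeomorphism $M_{1/5}\to S^4\setminus L$ (Section 4).
3. $M_1$ is diffeomorphic to a complete hyperbolic manifold of finite volume (Section 5).

The proof needs no pictures, handle moves, face lattices or passage from PL to smooth manifolds, and it quotes nothing from the papers above. Its tools are the contraction principle, the implicit function theorem, flows, tubular neighbourhoods and the Klein model.

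### Borrowed ideas

The polytope in Section 5 is $P^4$ [RT, PV], and its gluing is the one used in [BM, IMM, M]. The deformation is inspired by Thurston's picture of the Borromean rings, in which the faces of a cube are creased and the creases shrink to ideal vertices; compare [T]. Describing a manifold glued from copies of a polytope by quadratic equations, and then varying the equations, is a standard device in toric topology; see [BoM].

## 2. The equation

Let $A=\{y\in\mathbb R^5:\sum y_i=1\}$, and let $D$ be the symmetric matrix defined by

$$(Dy)_i=y_{i-1}+y_{i+1}-y_{i-2}-y_{i+2}.$$

For $t\in[1/5,1]$, let $X_t$ be the set of $(y,v)\in A\times\mathbb R^5$ such that

$$y_i=\sqrt{v_i^2+t^2(Dy)_i^2}\qquad\text{for all } i\in\mathbb Z/5. \tag{1}$$

Let $M_t\subset X_t$ be the subset where all $y_i>0$. Both sets are invariant under cyclic shifts of the indices.

Define ten *wall functions* and a polytope by

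$$a_i=y_i+t(Dy)_i,\qquad b_i=y_i-t(Dy)_i,\qquad Q_t=\{y\in A:\ a_i,b_i\ge0\text{ for all }i\}.$$

Then $(y,v)\in X_t$ if and only if

$$y\in Q_t\quad\text{and}\quad v_i^2=a_ib_i\ \text{ for all }i. \tag{2}$$

The definition of $D$ gives three identities:

$$
\begin{aligned}
a_i+b_i&=2y_i,\\
a_{i-1}+a_{i+1}&=2t\,y_i+(1-t)(y_{i-1}+y_{i+1}),\\
b_{i-2}+b_{i+2}&=2t\,y_i+(1-t)(y_{i-2}+y_{i+2}).
\end{aligned}\tag{3}
$$

By the first, all $y_i\ge0$ on $Q_t$, so $Q_t$ is compact. Call $\{a_i,b_i\}$, $\{a_{i-1},a_{i+1}\}$ and $\{b_{i-2},b_{i+2}\}$ the three *$i$-pairs*. By (3):

$$\text{if both members of an $i$-pair vanish at $y\in Q_t$, then $y_i=0$.}\tag{4}$$

**Lemma 1.** *Let $y\in Q_t$.*

*(a) If all $y_i>0$, then at most four wall functions vanish at $y$.*

*(b) If $y_i=0$, then the other four coordinates of $y$ are positive, and so are the four wall functions outside the $i$-pairs.*

*Proof.* (a) By (4), the indices of two vanishing $a$'s differ by $\pm1$, and the indices of two vanishing $b$'s differ by $\pm2$. So at most two of each kind vanish.

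(b) If $y_j=0$, then $a_j=b_j=0$. Suppose $y_j=y_k=0$ with $j\ne k$, and let $m=(j+k)/2\in\mathbb Z/5$. One of $\{a_j,a_k\}$ and $\{b_j,b_k\}$ is an $m$-pair, so $y_m=0$. Thus $\{j:y_j=0\}$ is closed under midpoints. Any two elements generate all of $\mathbb Z/5$ under midpoints: after an affine change they are $0,1$, which give $3$, and then $2$ and $4$. Since $y\neq0$, at most one coordinate vanishes.

Now suppose, by symmetry, that $y_0=0$. The wall functions outside the $0$-pairs are $a_2,a_3,b_1,b_4$. Each forms an $m$-pair with $a_0$ or $b_0$ for some $m\ne0$, so each is positive by (4). ∎

## 3. The parameter does not matter

**Proposition 2.** *The $M_t$ are smooth 4-dimensional submanifolds of $A\times\mathbb R^5$, and they are all diffeomorphic.*

*Proof.* We follow the proof of Ehresmann's fibration theorem, taking care at the ends.

The set $\{(y,t):y\in Q_t,\ 1/5\le t\le1\}$ is compact. So by Lemma 1(b) there is a $\delta>0$, independent of $t$, with the following property. If $y\in Q_t$ and $y_i\le\delta$, then the other four coordinates, and the four wall functions outside the $i$-pairs, all exceed $\delta$.

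*Claim.* Let $y\in Q_t$ have positive coordinates. Take the wall functions that vanish at $y$, together with the coordinate $y_i\le\delta$ if there is one. Their differentials on $A$ are linearly independent.

To prove this, put $c=\min(\delta,y_0,\dots,y_4)>0$. The compact polytope
$$R=\{z\in Q_t:\ z_i\ge c\text{ for all }i\}$$
is defined by fifteen inequalities, and at each $z\in R$ at most four are equalities. If no $z_i$ equals $c$, this is Lemma 1(a). If $z_i=c$, then by (4) and the choice of $\delta$, the only other possible equalities are one from each of the three $i$-pairs.

At a vertex of $R$, the differentials of the equalities have rank $\dim A=4$, so they are independent. The equalities holding at $y$ also hold at some vertex of $R$. This proves the claim.

In the open subset of $A\times\mathbb R^5$ where all $y_j>0$, the set $M_t$ is the zero set of the five functions $F_j=v_j^2-a_jb_j$. At a point of $M_t$, their differentials are independent, and remain so after adding $dy_i$ if $y_i\le\delta$. Indeed, if $v_j\ne0$, then $dF_j$ is the only one of them involving $dv_j$. If $v_j=0$, then exactly one of $a_j,b_j$ vanishes, and $dF_j$ is a nonzero multiple of its differential. So the claim applies.

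Hence each $M_t$ is a smooth 4-manifold, and
$$E=\{(y,v,t):(y,v)\in M_t,\ 1/5\le t\le1\}$$
is a smooth manifold with boundary. Moreover, $t$ is a submersion on $E$, and $(t,y_i)$ is a submersion on $U_i=\{y_i<\delta\}$. The five sets $U_i$ are disjoint. A partition of unity therefore gives a vector field $\xi$ on $E$ such that
$$\xi t=1\ \text{ everywhere},\qquad \xi y_i=0\ \text{ wherever }y_i\le\delta/2.$$

Along a trajectory, in either direction, each $y_i$ stays at least as large as the smaller of $\delta/2$ and its initial value. So every trajectory stays in a compact subset of $E$ and extends over the whole interval $1/5\le t\le1$. The flow gives the required diffeomorphisms. ∎

## 4. At $t=1/5$: the link complement

**Proposition 3.** *The $L_i$ are pairwise disjoint smoothly embedded tori, and $p(y,v)=v/|v|$ is a diffeomorphism $M_{1/5}\to S^4\setminus L$.*

*Proof.* Put $t=1/5$, and let $\|\cdot\|$ be the maximum norm, so that $\|tDy\|\le\frac45\|y\|$. Let $G(y,v)$ be the vector of right-hand sides of (1). By the triangle inequality in the plane,
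$$\|G(y,v)-G(y',v')\|\le\|v-v'\|+\tfrac45\|y-y'\|.$$
By the contraction principle, for every $v\in\mathbb R^5$ equation (1) has exactly one solution $y=Y(v)\in\mathbb R^5$. The same inequality gives $\|Y(v)-Y(v')\|\le5\|v-v'\|$. Also $Y_i(v)\ge|v_i|$, and uniqueness gives $Y(\lambda v)=\lambda Y(v)$ for $\lambda\ge0$.

It follows that $v\neq0$ on $X_{1/5}$, and that $p:X_{1/5}\to S^4$ is a bijection with Lipschitz inverse
$$v\longmapsto \frac{(Y(v),v)}{\sum_iY_i(v)}.$$
So there is a constant $C$ such that $|\gamma'|\le C\,|(p\circ\gamma)'|$ for every smooth curve $\gamma$ lying in $X_{1/5}$. Therefore $p$ restricts to a smooth embedding on every smooth submanifold of $A\times\mathbb R^5$ contained in $X_{1/5}$.

Now $X_{1/5}$ is the union of the 4-manifold $M_{1/5}$ and the five sets $T_i=X_{1/5}\cap\{y_i=0\}$. This union is disjoint by Lemma 1(b). By cyclic symmetry, it remains to show that $T_0$ is a smooth torus with $p(T_0)=L_0$.

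On $T_0$ we have $y_0=(Dy)_0=0$, so $y_1+y_4=y_2+y_3=\frac12$. Parametrise this plane in $A$ by
$$y=\tfrac1{20}\,(0,\ 5+3\alpha-\beta,\ 5+\alpha+3\beta,\ 5-\alpha-3\beta,\ 5-3\alpha+\beta),\qquad(\alpha,\beta)\in\mathbb R^2.$$
Substitution gives $a_0=b_0=0$ and
$$
\begin{aligned}
5\,(a_1,b_2,b_3,a_4)&=(1+\alpha,\ 1+\beta,\ 1-\beta,\ 1-\alpha),\\
10\,(b_1,a_2,a_3,b_4)&=(3+\alpha-\beta,\ 3+\alpha+\beta,\ 3-\alpha-\beta,\ 3-\alpha+\beta).
\end{aligned}
$$
So the plane meets $Q_{1/5}$ in the square $|\alpha|,|\beta|\le1$, on which the second row is positive. Over this square, equations (2) say that $v_0=0$ and that the four numbers
$$\frac{5v_1}{\sqrt{10b_1}},\qquad\frac{5v_2}{\sqrt{10a_2}},\qquad\frac{5v_3}{\sqrt{10a_3}},\qquad\frac{5v_4}{\sqrt{10b_4}}\tag{5}$$
have squares $\frac{1+\alpha}2,\ \frac{1+\beta}2,\ \frac{1-\beta}2,\ \frac{1-\alpha}2$. Equivalently, they equal $\cos\theta,\ \cos\varphi,\ \sin\varphi,\ \sin\theta$ for angles with $\cos2\theta=\alpha$ and $\cos2\varphi=\beta$.

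This gives a smooth parametrisation of $T_0$ by $(\theta,\varphi)\in S^1\times S^1$. It is an embedding, because (5) provides a smooth left inverse. In this parametrisation $v=\tau(\theta,\varphi)/5$, so $p(T_0)=L_0$. ∎

## 5. At $t=1$: the hyperbolic manifold

We first recall that the equation $s^2=f$ describes a double. A *defining function* for a boundary hypersurface is a smooth function $f\ge0$ that vanishes exactly on the hypersurface and has $df\ne0$ there. Two defining functions differ by a smooth positive factor. So, by rescaling $s$, the manifold $\{s^2=f\}$ is independent of $f$ up to diffeomorphism.

**Lemma 4** (standard). *Let $r$ be a smooth involution of a manifold $N$. Let $W\subset N$ be a closed domain with smooth boundary such that $N=W\cup rW$ and $W\cap rW=\partial W=\operatorname{Fix}(r)$. If $f$ is a defining function for $\partial W$ in $W$, then $N$ is diffeomorphic to $\{(w,s)\in W\times\mathbb R:s^2=f(w)\}$.*

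*Proof.* An invariant metric gives a closed tubular neighbourhood $\partial W\times[-1,1]$ in which $r(x,u)=(x,-u)$ and $W=\{u\ge0\}$. We may assume that $f=u$ for $0\le u\le\frac12$. Choose a smooth $\rho:[0,1]\to[0,1]$ equal to $u^2$ near $0$ and to $u$ near $1$, with $\rho'(u)>0$ for $u>0$. Define $h:W\to W$ by $h(x,u)=(x,\rho(u))$ in the collar and by the identity elsewhere.

Send $w\in W$ to $(h(w),\sqrt{f(h(w))})$, and send $rw$ to $(h(w),-\sqrt{f(h(w))})$. This is a bijection, and a local diffeomorphism away from $\partial W$. Near $\partial W$ it is $(x,u)\mapsto((x,u^2),u)$, which is also a local diffeomorphism. ∎

**Proposition 5.** *$M_1$ is diffeomorphic to a complete hyperbolic manifold of finite volume.*

*Proof.* Put $t=1$, and let $J$ be the $5\times5$ matrix of ones. Then $DJ=JD=0$ and $D^2=5I-J$. The quadratic form $q$ with matrix $4I-J$ has signature $(4,1)$, and the ball $B=\{y\in A:q(y)<0\}$ is the Klein model of $\mathbb H^4$.

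*The polytope.* We have
$$\sum_i a_ib_i=|y|^2-|Dy|^2=-q(y).$$
So $Q_1$ is the convex hull of finitely many points of $\overline B$. Hence the hyperbolic polytope $P=Q_1\cap B$ has finite volume. It has nonempty interior, since all wall functions are positive at $(\frac15,\dots,\frac15)$.

Let $y\in Q_1$. If all $y_i>0$, then some product $a_jb_j$ is positive by Lemma 1(a). If $y_i=0$, then by (3) all members of the $i$-pairs vanish, so all five products vanish. Thus
$$P=\{y\in Q_1:\text{ all }y_i>0\},\qquad M_1=\{(y,v)\in P\times\mathbb R^5:\ v_j^2=a_jb_j\text{ for all }j\}.\tag{6}$$

*Right angles.* The form dual to $q$ has matrix $(4I-J)^{-1}=\frac14(I-J)$. The linear forms $a_i$ and $b_i$ are the rows of $I+D$ and $I-D$. Their inner products are therefore the entries of
$$\tfrac14(I\pm D)(I-J)(I\pm D)=\tfrac12(3I-J\pm D),\qquad \tfrac14(I+D)(I-J)(I-D)=-I.$$
So $a_j\perp a_{j\pm1}$, $b_j\perp b_{j\pm2}$, and $a_j\perp b_k$ for $j\ne k$. In other words, two distinct wall functions are orthogonal unless they form an $i$-pair for some $i$.

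Give the walls $\{a_j=0\}$ and $\{b_j=0\}$ of $P$ the colour $j$. By (4) and (6), walls that meet in $P$ are orthogonal and have different colours.

*Doubling.* Let $P_0=P$. For $k=0,\dots,4$, let $P_{k+1}$ be the double of $P_k$ along its boundary of colour $k$. By induction, $P_k$ is locally isometric to an intersection of half-spaces of $\mathbb H^4$ whose walls are mutually orthogonal and have distinct colours in $\{k,\dots,4\}$. So $P_5$ is a hyperbolic manifold without boundary, of volume $32\operatorname{vol}(P)$. It is complete, because the folding map $P_5\to P$ is proper and does not increase distances, and $P$ is closed in $\mathbb H^4$.

*Comparison with $M_1$.* For each $j\ge k$, choose a defining function $f_j$ for the boundary of colour $j$ in $P_k$. Put
$$N_k=\{(x,v_k,\dots,v_4):\ x\in P_k,\ v_j^2=f_j(x)\text{ for }k\le j\le4\}.$$
This is a smooth manifold without boundary, since the $f_j$ vanishing at a point are part of a coordinate system there. As above, it is independent of the $f_j$ up to diffeomorphism. We have $N_5=P_5$, and taking $f_j=a_jb_j$ gives $N_0=M_1$ by (6).

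To compare $N_k$ with $N_{k+1}$, choose the $f_j$ for $j>k$ on $P_{k+1}$. Average them to make them invariant under the reflection exchanging the two copies of $P_k$, and use their restrictions on $P_k$. The reflection then acts on $N_{k+1}$, with half $W=\{x\in P_k\}$, and
$$N_k=\{(w,v_k)\in W\times\mathbb R:\ v_k^2=f_k\}.$$
Lemma 4 gives $N_k\cong N_{k+1}$. Hence $M_1\cong P_5$. ∎

**Proof of the Theorem.** By Proposition 3, the $L_i$ are disjoint smooth tori. Propositions 3, 2 and 5 give diffeomorphisms
$$S^4\setminus L\ \cong\ M_{1/5}\ \cong\ M_1\ \cong\ P_5,$$
and $P_5$ is a complete hyperbolic manifold of finite volume. ∎

**Remark.** The tori are linked, in the sense that no smooth 3-sphere in $S^4\setminus L$ separates two of them. Such a sphere would have odd intersection number with a proper line joining those two tori, so it would not be null-homotopic. But $\pi_3(S^4\setminus L)=\pi_3(\mathbb H^4)=0$.
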